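\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thma}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{art}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbf E}
\newcommand{\XX}{\mathcal X}
\newcommand{\ML}{\overline L}
\newcommand{\avol}{\widehat{\operatorname{vol}}}
\newcommand{\amu}{\widehat\mu}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dvs}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Arithmetic Equilibrium Measures of Big Hermitian Line Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

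\begin{abstract}
Hajli conjectured that the arithmetic distortion functions of the powers of a hermitian line bundle converge to an intrinsic measure. We prove this for all big hermitian line bundles, in any dimension and with convergence in total variation. The limit is the Monge--Amp\`ere measure of the envelope of the small integral sections. For an arbitrary smooth metric, we obtain the conjecture for all constant multiples of the metric with at most one exception, which remains open. We deduce the expected integral formulas for arithmetic volumes without any positivity assumption. Then we prove a large deviation principle for the small sections of a big hermitian line bundle and determine the limit distribution of their divisors.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The global sections of a hermitian line bundle on an arithmetic variety form a lattice. The sections of supremum norm at most one are called small. They replace the global sections of algebraic geometry, and the growth of their number under tensor powers is measured by the arithmetic volume. In complex geometry, the volume of a line bundle has a local refinement: by a theorem of Berman \cite{Ber2}, the normalized Bergman functions converge to an equilibrium measure whose total mass is the volume. It is natural to look for such a refinement of the arithmetic volume.

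Based on the theta invariants of Bost \cite{Bos}, an arithmetic substitute for the Bergman function was introduced by Hajli \cite{Haj1}. Let $\XX$ be a projective arithmetic variety whose complex points form a connected manifold $X$ of dimension $n$. Let $\ML$ be a line bundle on $\XX$ with a smooth metric and curvature form $\omega$. A volume form $\mu$ on $X$ induces an $L^2$-norm on the lattice $\Lambda_k=H^0(\XX,L^{\otimes k})$. The \emph{arithmetic distortion function} is
\[
\Theta_k(x)=2\pi\,\frac{\sum_{s\in\Lambda_k}|s(x)|^2\,e^{-\pi\|s\|_2^2}}{\sum_{s\in\Lambda_k}e^{-\pi\|s\|_2^2}}\qquad(x\in X).
\]
If the sums are replaced by integrals over $\Lambda_k\otimes\RR$, then we get the usual Bergman function.

In \cite[Conjecture 1.3]{Haj2}, Hajli conjectured for $\XX$ smooth over $\ZZ$ that the measures $k^{-n}\Theta_k\,\mu$ have a limit and that this limit does not depend on $\mu$. He proved this if $L$ is ample and $\ML$ is weakly nef, where the limit is Berman's measure, and if the asymptotic maximal slope is negative, where the limit is zero. He also showed convergence for toric metrics of positive curvature and $\mu=\omega^n$.

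In Section \ref{sec1}, we study the \emph{arithmetic envelope} and its contact set
\[
u={\sup}^*\bigl\{\tfrac1k\log|s|\ \big|\ k\geq1,\ s\in\Lambda_k\setminus\{0\}\text{ small}\bigr\},\qquad D=\{x\in X\mid u(x)=0\},
\]
where the star denotes upper semicontinuous regularization. The main result of Section \ref{sec2} proves the conjecture for every big hermitian line bundle and identifies the limit.

\begin{thma}\label{thmA}
Let $\ML$ be big. Then for every volume form $\mu$, we have
\[
\lim_{k\to\infty}\frac{n!}{k^n}\,\Theta_k\,\mu=\one_D\,\omega^n=\bigl\langle(\omega+dd^cu)^n\bigr\rangle
\]
in total variation, where the brackets denote the non-pluripolar product.
\end{thma}

We do not assume that $L$ is ample or that $\omega$ is semipositive. In Theorem \ref{main}, we also show that the limit is zero if $\ML$ is not big, unless $\ML$ is \emph{exceptional}. This means that $\ML$ lies on the boundary of the big cone and that a positive proportion of the successive minima of $\Lambda_k$ has size $e^{o(k)}$ (see Definition \ref{exceptional}). Among the constant multiples of a given metric, at most one is exceptional. We do not settle the conjecture in the exceptional case.

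The proof compares $\Theta_k$ with the Bergman function of the span of the small sections. Hajli gave such a comparison for upper limits in \cite{Haj2}, and we sharpen it to an estimate in $L^1$. Then we follow Berman's method \cite{Ber2} of combining local Morse inequalities with a computation of the total mass (see \cite{RWN} for a version with prescribed singularities). In our case, the total mass is obtained from results of Boucksom--Chen \cite{BC}, Hisamoto \cite{His} and Di Nezza--Trapani \cite{DNT}.

We call the limit in Theorem \ref{thmA} the \emph{arithmetic equilibrium measure} $\amu(\ML)$, and we set $\amu(\ML)=0$ if $\ML$ is not big. Let $\ML(f)$ be obtained from $\ML$ by multiplying the norm with $e^{-f}$. It is pointed out in \cite{Haj2} that the conjecture would lead to integral formulas for the arithmetic volume. The exceptional case does not affect them, and we prove in \S\,\ref{volumes}:

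\begin{thma}\label{thmB}
For every $\ML$ with a smooth metric and every smooth function $f$,
\[
\avol(\ML(f))-\avol(\ML)=(n+1)\int_0^1\!\int_X f\,d\amu(\ML(tf))\,dt .
\]
If $\ML$ is big, then $t\mapsto\avol(\ML(tf))$ has derivative $(n+1)\int_Df\,\omega^n$ at $t=0$.
\end{thma}

The first formula was shown in \cite{Haj2} for ample $L$ and nef metrics. Differentiability on the big cone is a theorem of Chen \cite{Che2}, who expressed the derivative as a positive intersection product. Theorem \ref{thmB} identifies the archimedean part of this product with the restriction of $\omega^n$ to $D$. In \S\,\ref{local}, we show that near $D$, the integrality of a random section is invisible at the scale $k^{-1/2}$.

In Section \ref{sec3}, we choose a small section $s\neq0$ of $L^{\otimes k}$ uniformly at random. Here the metric may be just continuous. Let $\mathcal A$ be the closure in $L^1(X)$ of the set of functions $\frac1k\log|s|$ occurring in the definition of $u$. For $w\in\mathcal A$, we set
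\[
I(w)=\avol(\ML)-\inf\bigl\{\avol(\ML(f))\ \big|\ f\text{ continuous},\ f\geq w\bigr\}.
\]

\begin{thma}\label{thmC}
Let $\ML$ be big. Then the random functions $\frac1k\log|s|$ satisfy a large deviation principle on $\mathcal A$ with speed $k^{n+1}/(n+1)!$ and rate function $I$. The only zero of $I$ is $u$. In particular, the currents $\frac1k\delta_{\dvs(s)}$ converge in probability to $c_1(\ML)+dd^cu$.
\end{thma}

If $\ML$ is arithmetically ample, then $u=0$ and the equidistribution of divisors is due to Wilms \cite{Wil}. Large deviations for the zeros of complex Gaussian polynomials were studied by Zeitouni and Zelditch \cite{ZZ}. Our proof uses a packing argument inside the lattice $\Lambda_k$. In \S\,\ref{examples}, we illustrate the results on the projective line. We will see there that $\Theta_k$ has in general no asymptotic expansion in powers of $k$, which bears on another question raised in \cite{Haj2}.

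\subsection*{Terminology}

Throughout, $\XX$ is an integral scheme, flat and projective over $\ZZ$, such that $X=\XX(\CC)$ is smooth and connected of dimension $n\geq1$. Connectedness is automatic if $\XX$ is smooth over $\ZZ$. Metrics, volume forms and the functions $f$ in $\ML(f)$ are invariant under complex conjugation. Volume forms are smooth and positive.

We write $|s|$ for the pointwise norm of a section, $\|s\|_\infty$ for its supremum and $\|s\|_2^2=\int_X|s|^2d\mu$. The rank of $\Lambda_k$ is $N_k=O(k^n)$, and $\Lambda_k\otimes\CC=H^0(X,L^{\otimes k})$. We use $dd^c=\frac i\pi\partial\bar\partial$, so that $dd^c\log|s|=\delta_{\dvs(s)}-k\,c_1(\ML)$ for a non-zero section $s$ of $L^{\otimes k}$.

The results about lattices which we need are proved in Appendix \ref{app}.

\section{Small sections}\label{sec1}

In this section, $\ML$ is a line bundle on $\XX$ with a continuous metric. We first recall the filtration by minima and its volume function. Then we show that the arithmetic envelope can be computed with complex linear combinations of small sections.

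\subsection{Volumes and the filtration by minima}

\begin{art}\label{potentials}
The \emph{potential} of a non-zero section $s\in H^0(X,L^{\otimes k})$ is $w_s=\frac1k\log|s|$. By taking products of powers, we see that the potentials of integral sections are stable under rational convex combinations. A section $s\in\Lambda_k\setminus\{0\}$ is small for $\ML(f)$ if and only if $w_s\leq f$. We set
\[
\lambda(\ML)=\sup\bigl\{-\textstyle\sup_Xw_s\ \big|\ k\geq1,\ s\in\Lambda_k\setminus\{0\}\bigr\}.
\]
It is well-known that $\lambda(\ML)<\infty$ (see \cite[\S\,2]{BC}). The function $f\mapsto\lambda(\ML(f))$ is concave, and $\lambda(\ML(c))=\lambda(\ML)+c$ for $c\in\RR$.
\end{art}

\begin{art}\label{avol}
Let $S_k\subset\Lambda_k$ be the set of small sections. The \emph{arithmetic volume} is
\[
\avol(\ML)=\lim_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\log\#S_k .
\]The limit exists by \cite{Che1} or \cite{Yua}. By Lemma \ref{count}, the upper and the lower limit are Lipschitz continuous with respect to uniform changes of the metric. So the case of continuous metrics follows from the smooth case, and $f\mapsto\avol(\ML(f))$ is continuous. We call $\ML$ \emph{big} if $\avol(\ML)>0$.
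\end{art}

\begin{art}\label{series}
For $t\in\RR$, let $V_k^t$ be the complex span of $\{s\in\Lambda_k\mid\|s\|_\infty\leq e^{-kt}\}$. Then $V^t_\bullet$ is a graded linear series with volume
\[
v(t)=\limsup_{k\to\infty}\frac{n!}{k^n}\dim V_k^t .
\]
The function $v$ is non-increasing. It vanishes for $t>\lambda(\ML)$, and it vanishes identically if $L_\CC$ is not big.

Suppose that $L_\CC$ is big. We use the following results of Boucksom and Chen \cite[\S\,1]{BC}, which rest on \cite{LM}. For $t<\lambda(\ML)$, the series $V^t_\bullet$ contains an ample series. In particular, $V_k^t$ defines a birational map onto its image for all sufficiently divisible $k$, the number $v(t)$ is positive, and the upper limit is a limit. Moreover, $v^{1/n}$ is concave on $(-\infty,\lambda(\ML))$, and so $v$ is continuous there.
\end{art}

\begin{lemma}\label{bigness}
$\ML$ is big if and only if $L_\CC$ is big and $\lambda(\ML)>0$.
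\end{lemma}

\begin{proof}
Two distinct elements of $\Lambda_k$ have distance at least $e^{-k\lambda(\ML)}$ for the supremum norm. Comparing volumes of balls gives $\#S_k\leq(1+2e^{k\lambda(\ML)})^{N_k}$, and hence both conditions are necessary. Conversely, choose $0<t<\lambda(\ML)$ and a basis of $V_k^t$ consisting of integral sections of norm at most $e^{-kt}$. All integer combinations with coefficients in $[0,e^{kt}/N_k]$ are small. This shows $\avol(\ML)\geq(n+1)\,t\,v(t)>0$.
\end{proof}

\begin{defn}\label{exceptional}
We call $\ML$ \emph{exceptional} if $\lambda(\ML)=0$ and $\lim_{t\uparrow0}v(t)>0$.
\end{defn}

By \ref{series}, this happens if and only if $v$ is discontinuous at $0$. The only constant $c$ for which $\ML(c)$ can be exceptional is $c=-\lambda(\ML)$.

\subsection{The arithmetic envelope}

\begin{art}\label{psh}
A \emph{local weight} of $\ML$ is a function $\varphi=-\log|\ell|$ for a local holomorphic frame $\ell$. Let $\mathcal P$ be the set of functions $w\colon X\to[-\infty,\infty)$, not identically $-\infty$, such that $w+\varphi$ is plurisubharmonic for all local weights $\varphi$. It contains all potentials, and we endow it with the $L^1$-topology. The following facts are standard (see \cite[\S\,1]{GZ}). They reduce to the case of a smooth metric by adding a continuous function.
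\begin{enumerate}
\item An inequality between elements of $\mathcal P$ holds everywhere if it holds almost everywhere.
\item For real $a\leq b$, the set $\{w\in\mathcal P\mid a\leq\sup_Xw\leq b\}$ is compact.
\item For every non-empty open $U\subset X$, the difference $\sup_Xw-\sup_Uw$ is bounded on $\mathcal P$.
\item For $K\subset X$ compact and $f$ continuous, the set $\{w\in\mathcal P\mid w<f\text{ on }K\}$ is open (Hartogs' lemma).
\end{enumerate}
\end{art}

\begin{defn}
Let $\ML$ be big. The \emph{arithmetic envelope} $u=u_{\ML}$ is the upper semicontinuous regularization of the supremum of the potentials of all non-zero small sections. Its \emph{contact set} is $D=\{u=0\}$.
\end{defn}

We have $u\in\mathcal P$ and $u\leq0$, and $D$ is closed. For $n=1$, this envelope is closely related to the positive part in Moriwaki's Zariski decomposition \cite{Mor}.

\begin{prop}\label{envelope}
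Let $\ML$ be big. Then every $s\in V_m^0$ with $m\geq1$ satisfies $|s|\leq\|s\|_\infty\,e^{mu}$. Consequently,
\[
u={\sup}^*\{w_s\mid m\geq1,\ s\in V_m^0\setminus\{0\},\ \|s\|_\infty\leq1\}.
\]
\end{prop}

\begin{proof}
We may assume $\|s\|_\infty=1$. By Lemma \ref{bigness}, there is a non-zero $\sigma\in\Lambda_l$ with $q=\|\sigma\|_\infty<1$ for some $l\geq1$. For integers $a,j\geq1$, we set $k=j(am+l)$. Since $s$ is a linear combination of small sections, we can write
\[
s^{aj}\sigma^j=\sum_{\nu=1}^r c_\nu b_\nu
\]
with $c_\nu\in\CC$ and linearly independent $b_\nu\in\Lambda_k$ of norm at most $q^j$. The metric is invariant under conjugation, and so the sections $\sum(\operatorname{Re}c_\nu)b_\nu$ and $\sum(\operatorname{Im}c_\nu)b_\nu$ have norm at most $q^j$. Rounding their coefficients to the nearest integers, we get $s',s''\in\Lambda_k$ of norm at most $(N_k+1)q^j$.

We fix $a$. For large $j$, the sections $s'$, $s''$ and $b_\nu$ are all small. Hence their pointwise norms are bounded by $e^{ku}$, and
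\[
|s^{aj}\sigma^j|\leq|s'|+|s''|+\sum_\nu|b_\nu|\leq(N_k+2)\,e^{ku}.
\]
Letting $j\to\infty$, we obtain $a\log|s|+\log|\sigma|\leq(am+l)u$. Letting $a\to\infty$, we get $w_s\leq u$ outside $\dvs(\sigma)$, and hence everywhere.
\end{proof}

\section{The arithmetic equilibrium measure}\label{sec2}

In this section, the metric of $\ML$ is smooth with curvature form $\omega=c_1(\ML)$, and $\mu$ is a volume form. After comparing $\Theta_k$ with a partial Bergman function, we prove Theorems \ref{thmA} and \ref{thmB}. The last subsection deals with the local behaviour of random sections.

\subsection{Distortion functions}

\begin{art}\label{density}
As $\mu$ and the metric are invariant under conjugation, the $L^2$-product is real on $E_k=\Lambda_k\otimes\RR$. Let $A$ be a symmetric endomorphism of $E_k$ with orthonormal eigenvectors $e_\nu$ and eigenvalues $a_\nu$. Its \emph{density} is the function
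\[
A(x)=\sum_\nu a_\nu|e_\nu(x)|^2 .
\]
This is the trace of $A$ against the quadratic form $s\mapsto|s(x)|^2$, and so it is linear in $A$. In terms of the trace norm $\|A\|_1=\sum|a_\nu|$, we have
\begin{equation}\label{tracenorm}
\int_X|A(x)|\,d\mu(x)\leq\|A\|_1 .
\end{equation}
The density of the identity is the Bergman function $\rho_k$. The density of the covariance operator $C_k$ of $\Lambda_k$ (see \ref{gauss}) is $\Theta_k$. Let $B_k$ be the density of the orthogonal projection $\Pi_k$ onto $V_k^0\cap E_k$. Then
\begin{equation}\label{extremal}
B_k(x)=\sup\bigl\{|s(x)|^2\ \big|\ s\in V_k^0,\ \|s\|_2\leq1\bigr\},\qquad\int_XB_k\,d\mu=\dim V_k^0 .
\end{equation}
We have $0\leq B_k\leq\rho_k$, and Lemma \ref{moments} gives $0\leq\Theta_k\leq\rho_k$.
\end{art}

\begin{art}\label{morse}
We recall Berman's local Morse inequalities \cite{Ber1,Ber2}. Fix a Riemannian metric on $X$ and denote its open balls by $U(x,r)$. There is a constant $c_0$ such that all $s\in H^0(X,L^{\otimes k})$ satisfy
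\begin{equation}\label{submean}
|s(x)|^2\leq c_0k^n\int_{U(x,k^{-1/2})}|s|^2d\mu .
\end{equation}
In particular, $\rho_k\leq c_0k^n$ and $\|s\|_\infty^2\leq c_0k^n\|s\|_2^2$. Moreover, at every point $x$ where $\omega$ is semipositive,
\begin{equation}\label{morseineq}
\limsup_{k\to\infty}\frac{n!}{k^n}\rho_k(x)\leq\frac{\omega^n}{\mu}(x).
\end{equation}
\end{art}

\begin{prop}\label{compare}
If $\ML$ is not exceptional, then $\|C_k-\Pi_k\|_1=o(k^n)$, and hence $\int_X|\Theta_k-B_k|\,d\mu=o(k^n)$.
\end{prop}

\begin{proof}
Let $\delta>0$ with $\pm\delta\neq\lambda(\ML)$. We set $W=V_k^{\delta}\cap E_k$, $W'=V_k^{-\delta}\cap E_k$ and $R=e^{k\delta/2}$. The supremum norm and the $L^2$-norm differ by a factor which is polynomial in $k$. So for large $k$, the space $W$ is spanned by lattice vectors of $L^2$-norm at most $1/R$, and $W'$ contains all lattice vectors of $L^2$-norm less than $R$. Since $V_k^\delta\subset V_k^0\subset V_k^{-\delta}$, Proposition \ref{gap} yields
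\[
\|C_k-\Pi_k\|_1\leq2\bigl(\dim V_k^{-\delta}-\dim V_k^{\delta}\bigr)+4N_k^{3/2}e^{-k\delta/2}.
\]
By \ref{series}, the upper limit of $n!\,k^{-n}\|C_k-\Pi_k\|_1$ is at most $2(v(-\delta)-v(\delta))$. This tends to zero with $\delta$ because $v$ is continuous at $0$. The last claim follows from \eqref{tracenorm}.
\end{proof}

\subsection{Convergence}

\begin{lemma}\label{scheffe}
Let $g$ and $g_k$ be uniformly bounded measurable functions on $X$. Assume that $\limsup_kg_k\leq g$ almost everywhere and that $\liminf_k\int g_k\,d\mu\geq\int g\,d\mu$. Then $g_k\to g$ in $L^1(\mu)$.
\end{lemma}

\begin{proof}
The integral of $\max(g_k-g,0)$ tends to zero by dominated convergence. Now use $|g_k-g|=2\max(g_k-g,0)-(g_k-g)$.
\end{proof}

\begin{art}\label{inputs}
We need two results about non-pluripolar products.
\begin{enumerate}
\item Let $V_\bullet$ be a graded linear series of $L_\CC$ such that $V_k$ defines a birational map onto its image for all sufficiently divisible $k$. Let $w$ be the regularized supremum of the potentials of all non-zero $s\in V_k$, $k\geq1$, with $\|s\|_\infty\leq1$. Then $\int_X\langle(\omega+dd^cw)^n\rangle$ is the volume of $V_\bullet$. This is the main theorem of Hisamoto \cite{His}.
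\item If $w\in\mathcal P$ and $w\leq0$, then $\one_{\{w=0\}}\langle(\omega+dd^cw)^n\rangle=\one_{\{w=0\}}\,\omega^n$. This is the main theorem of Di Nezza and Trapani \cite{DNT}, applied to the obstacle $0$.
\end{enumerate}
\end{art}

\begin{thm}\label{main}
Assume that $\ML$ is not exceptional. Then $n!\,k^{-n}\Theta_k\,\mu$ converges in total variation to a measure which is independent of $\mu$. If $\ML$ is not big, then the limit is zero. If $\ML$ is big, then the limit is
\[
\amu(\ML)=\one_D\,\omega^n=\bigl\langle(\omega+dd^cu)^n\bigr\rangle,
\]
and its total mass is $v(0)>0$.
\end{thm}

\begin{proof}
By Proposition \ref{compare}, it is enough to study the functions $g_k=n!\,k^{-n}B_k$. They are non-negative and uniformly bounded.

Suppose first that $\ML$ is not big. Then $v(t)=0$ for all $t>0$ by Lemma \ref{bigness}. Since $v$ is continuous at $0$, we get $v(0)=0$. By \eqref{extremal}, this means that $g_k\to0$ in $L^1(\mu)$.

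Now let $\ML$ be big. We claim that $\omega$ is semipositive at every $x\in D$. Indeed, a local weight $\varphi$ majorizes the plurisubharmonic function $\varphi+u$ and agrees with it at $x$. So $\varphi(x)$ is at most the mean of $\varphi$ over any small circle around $x$ in a complex line. By Taylor's formula, $\omega=dd^c\varphi$ is semipositive at $x$.

Let $g=\one_D\,\omega^n/\mu$. By the claim and \eqref{morseineq}, we have $\limsup_kg_k\leq g$ on $D$. From \eqref{extremal}, \ref{morse} and Proposition \ref{envelope}, we deduce
\[
B_k\leq c_0k^ne^{2ku}.
\]
Hence $g_k$ tends to zero at every point outside $D$.

It remains to compare the total masses. By \ref{series} and Proposition \ref{envelope}, we may apply \ref{inputs}(1) to $V_\bullet^0$ and $w=u$. Using also \ref{inputs}(2), we obtain
\[
\int_Xg\,d\mu=\int_D\bigl\langle(\omega+dd^cu)^n\bigr\rangle\leq\int_X\bigl\langle(\omega+dd^cu)^n\bigr\rangle=v(0)=\lim_{k\to\infty}\int_Xg_k\,d\mu .
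\]
Lemma \ref{scheffe} shows that $g_k\to g$ in $L^1(\mu)$. In particular, the above inequality is an equality. So the non-pluripolar product is carried by $D$, and it equals $\one_D\,\omega^n$.
\end{proof}

A big hermitian line bundle is never exceptional, and so Theorem \ref{thmA} follows.

\begin{rem}
If $\ML$ is exceptional, then the behaviour of $\Theta_k$ depends on whether the minima of size $e^{o(k)}$ are larger or smaller than a power of $k$. The function $v$ does not contain this information, and we make no claim about convergence in this case.
\end{rem}

\subsection{Arithmetic volumes}\label{volumes}

We first show that the arithmetic equilibrium measure varies continuously on the big cone.

\begin{prop}\label{continuity}
Let $\ML$ be big and let $f$ be smooth. Then $\amu(\ML(tf))$ tends to $\amu(\ML)$ in total variation for $t\to0$.
\end{prop}

\begin{proof}
For small $t$, the bundle $\ML(tf)$ is big. Let $u_t$, $D_t$ and $\omega_t$ be its envelope, its contact set and its curvature. If $|tf|\leq\delta$, then the span of the small sections of $\ML(tf)$ lies between $V_k^\delta$ and $V_k^{-\delta}$. So the total mass of $\amu(\ML(tf))$ tends to $v(0)$.

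We choose a non-zero integral section $\sigma$ with $\sup_Xw_\sigma<0$. Let $\eta\in(0,1)$ be rational. If $t$ is small enough, then $(1-\eta)tf+\eta w_\sigma\leq0$. By \ref{potentials}, this gives
\[
(1-\eta)(u_t+tf)+\eta w_\sigma\leq u .
\]
Let $x\notin D\cup\dvs(\sigma)$. We can choose $\eta$ with $\eta w_\sigma(x)>u(x)$, and then $x\notin D_t$ for small $t$. As $\omega_t\to\omega$ uniformly, the upper limit of $\one_{D_t}\omega_t^n/\mu$ is at most $\one_D\omega^n/\mu$ almost everywhere. We conclude by Lemma \ref{scheffe}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
As in \cite{Haj1,Haj2}, we consider the theta invariants
\[
\theta_k(t)=\log\sum_{s\in\Lambda_k}\exp\Bigl(-\pi\int_X|s|^2e^{-2ktf}d\mu\Bigr).
\]
It is shown in \cite{Haj1}, as a consequence of \cite[Theorem 3.1.1]{Bos}, that
\[
\avol(\ML(tf))=\limsup_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\,\theta_k(t).
\]
Let $\Theta_{k,t}$ be the distortion function of $\ML(tf)$. Termwise differentiation gives
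\[
\theta_k'(t)=k\int_Xf\,\Theta_{k,t}\,d\mu,\qquad|\theta_k'(t)|\leq kN_k\sup|f| .
\]
By \ref{potentials} and Lemma \ref{bigness}, the set of $t\in[0,1]$ for which $\ML(tf)$ is big is an interval. If it is empty, then both sides of the formula vanish. Otherwise, let $a\leq b$ be its end points. By Theorem \ref{main} and dominated convergence,
\[
\lim_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\bigl(\theta_k(b)-\theta_k(a)\bigr)=(n+1)\int_a^b\!\int_Xf\,d\amu(\ML(tf))\,dt .
\]
So the right hand side equals $\avol(\ML(bf))-\avol(\ML(af))$. The volume is continuous in $t$, and both the volume and the measure vanish on $[0,1]\setminus[a,b]$. This proves the formula. The statement about the derivative follows from the formula for $tf$ and Proposition \ref{continuity}.
\end{proof}

Applying Theorem \ref{thmB} to a sufficiently negative constant, we get the integral representation which is derived from the conjecture in \cite{Haj2}.

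\begin{cor}
For every $\ML$ with a smooth metric, we have
\[
\avol(\ML)=(n+1)\int_0^\infty\amu(\ML(-t))(X)\,dt .
\]
\end{cor}

\subsection{Local statistics}\label{local}

\begin{art}
Let $s$ be distributed according to the Gaussian measure on $\Lambda_k$ (see \ref{gauss}), and let $s'$ have density $e^{-\pi\|s'\|_2^2}$ on the real vector space $E_k$. We fix $m\geq1$ and $R>0$. A \emph{local test at $x$} is a linear form
\[
\ell(s)=\operatorname{Re}\sum_{j=1}^m a_j\bigl(s(y_j)\bigr)
\]
on $E_k$, where $y_j\in U(x,Rk^{-1/2})$ and $a_j$ is a linear form of norm at most $Rk^{-n/2}$ on the fiber of $L^{\otimes k}$ at $y_j$. Let $\varepsilon_k(x)$ be the supremum of $|\EE\,e^{2\pi i\ell(s)}-\EE\,e^{2\pi i\ell(s')}|$ over all local tests at $x$.
\end{art}

\begin{cor}
If $\ML$ is big, then $\int_D\varepsilon_k\,d\mu\to0$.
\end{cor}

\begin{proof}
By Lemma \ref{moments}, the function $q_k=\rho_k-\Theta_k$ is the density of the positive semidefinite operator $C_k^\vee$. It follows from \eqref{morseineq} and Theorem \ref{main} that $\int_Dq_k\,d\mu=o(k^n)$. Let $D_k$ be the neighborhood of $D$ of radius $(R+1)k^{-1/2}$. Since $D$ is closed and $q_k\leq c_0k^n$, we also have $\int_{D_k}q_k\,d\mu=o(k^n)$.

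Let $M_k(x)$ be the supremum of $k^{-n}q_k$ on $U(x,Rk^{-1/2})$. Applying \eqref{submean} to the eigenvectors of $C_k^\vee$, we get
\[
M_k(x)\leq c_0\int_{U(x,(R+1)k^{-1/2})}q_k\,d\mu .
\]
These balls have measure $O(k^{-n})$, and so $\int_DM_k\,d\mu\to0$ by Fubini's theorem. A local test at $x$ has the form $\langle\xi,\cdot\rangle$ with $\|\xi\|_2^2\leq c_0m^2R^2$ and $\langle C_k^\vee\xi,\xi\rangle\leq m^2R^2M_k(x)$. Lemma \ref{charfun} now gives $\varepsilon_k=O(M_k^{1/2})$.
\end{proof}

\section{The distribution of small sections}\label{sec3}

In this section, $\ML$ is big and its metric is continuous. We first show that the potentials of almost all small sections are close to $u$. Applying this to other metrics on $L$, we deduce Theorem \ref{thmC}. We close with two examples.

\subsection{Concentration}

\begin{art}
Let $\mathcal A$ be the closure in $\mathcal P$ of the set of potentials of non-zero small sections. The suprema of these potentials lie in $[-\lambda(\ML),0]$, and so $\mathcal A$ is compact. Every $w\in\mathcal A$ is invariant under conjugation and satisfies $w\leq u$. For $\mathcal B\subset\mathcal A$, we set
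\[
S_k(\mathcal B)=\{s\in S_k\setminus\{0\}\mid w_s\in\mathcal B\}.
\]
\end{art}

\begin{prop}\label{concentration}
Let $\mathcal B\subset\mathcal A$ be closed with $u\notin\mathcal B$. Then there is $\gamma>0$ such that $\#S_k(\mathcal B)\leq e^{-\gamma k^{n+1}}\#S_k$ for all large $k$.
\end{prop}

\begin{proof}
By compactness, it is enough to prove the estimate for some neighborhood of a given $w\in\mathcal A\setminus\{u\}$. There are a small section $\tau\in\Lambda_m$ and a point $x$ with $w_\tau(x)>w(x)$, as otherwise $u\leq w$. Since $w$ is upper semicontinuous, we find a closed ball $K$ around $x$ and real numbers $c$ and $\delta>0$ such that
\[
w<c\quad\text{and}\quad c+\delta\leq w_\tau\leq0\qquad\text{on }K .
\]
By \ref{psh}(4), the first inequality persists in a neighborhood of $w$. So it suffices to bound the cardinality of
\[
A_k=\{s\in S_k\mid\textstyle\sup_K|s|\leq e^{ck}\}.
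\]

By \ref{psh}(3) and the finiteness of $\lambda(\ML)$, there is $c_1>0$ such that $\sup_K|\sigma|\geq e^{-c_1l}$ for all $l\geq1$ and all non-zero $\sigma\in\Lambda_l$. We set $\eta=\min(1/2,\delta/2c_1)$. For large $k$, we write $k=mj+l$ with $j\geq0$ and $\eta k\leq l<\eta k+m$. Then every non-zero $\sigma\in\Lambda_l$ satisfies
\[
\sup_K|\tau^j\sigma|\geq e^{(c+\delta)mj-c_1l}\geq e^{(c+\delta)k-c_1l}>2e^{ck}.
\]
It follows that the translates $A_k+\tau^j\sigma$ for $\sigma\in S_l$ are pairwise disjoint. They consist of integral sections of norm at most $2$. Lemma \ref{count} gives
\[
\#A_k\cdot\#S_l\leq9^{N_k}\#S_k .
\]
We have $N_k=O(k^n)$. Since $\ML$ is big and $l\geq\eta k$, the number $\log\#S_l$ is at least a positive multiple of $k^{n+1}$ for large $k$. This proves the claim.
\end{proof}

\subsection{Large deviations}

For $w\in\mathcal A$, let $\avol(w)$ be the infimum of $\avol(\ML(f))$ over all continuous functions $f\geq w$. Thus $I(w)=\avol(\ML)-\avol(w)\geq0$.

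\begin{thm}\label{ldp}
For open $\mathcal U\subset\mathcal A$ and closed $\mathcal B\subset\mathcal A$, we have
\begin{align*}
\liminf_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\log\#S_k(\mathcal U)&\geq\sup_{w\in\mathcal U}\avol(w),\\
\limsup_{k\to\infty}\frac{(n+1)!}{k^{n+1}}\log\#S_k(\mathcal B)&\leq\sup_{w\in\mathcal B}\avol(w).
\end{align*}
The function $w\mapsto\avol(w)$ is upper semicontinuous on $\mathcal A$. We have $u\in\mathcal A$, and $\avol(w)=\avol(\ML)$ holds if and only if $w=u$.
\end{thm}

\begin{proof}
Let $w\in\mathcal A$ and $\varepsilon>0$. By continuity of the volume, there is a continuous $f>w$ with $\avol(\ML(f))<\avol(w)+\varepsilon$. By \ref{psh}(4), the set $\mathcal V=\{w'\in\mathcal A\mid w'<f\}$ is a neighborhood of $w$. This shows upper semicontinuity. All sections in $S_k(\mathcal V)$ are small for $\ML(f)$. Covering $\mathcal B$ by finitely many such neighborhoods, we get the upper bound.

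For the lower bound, let $w\in\mathcal U$. We choose $\varepsilon>0$ such that $\mathcal U$ contains all elements of $\mathcal A$ at $L^1$-distance less than $2\varepsilon$ from $w$. As $w$ is upper semicontinuous and invariant under conjugation, there is an invariant continuous function $f>w$ with $\|f-w\|_{L^1}<\varepsilon$. We set $h=\min(f,0)$, and so $w\leq h\leq0$.

We write $w$ as a limit of potentials $w_j$ of small sections. By \ref{psh}(4), we may assume $w_j<f$ for all $j$, and hence $w_j\leq h$. Let $\sigma$ be a non-zero integral section with $\sup_Xw_\sigma<0$. For small rational $\eta>0$, the potential $(1-\eta)w_1+\eta w_\sigma$ is everywhere less than both $f$ and $0$. By Lemma \ref{bigness}, the bundle $\ML(h)$ is big.

The function $u'=u_{\ML(h)}+h$ is the regularized supremum of the potentials $w_s\leq h$ of integral sections. It satisfies $w_j\leq u'\leq h$ for all $j$. Hence $w\leq u'\leq f$ and $\|u'-w\|_{L^1}<\varepsilon$. We apply Proposition \ref{concentration} to $\ML(h)$. For large $k$, at least half of the small sections $s$ of $\ML(h)^{\otimes k}$ are non-zero and satisfy $\|w_s-u'\|_{L^1}<\varepsilon$. As $h\leq0$, they belong to $S_k(\mathcal U)$. So the lower limit is at least $\avol(\ML(h))\geq\avol(w)$.

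Finally, Proposition \ref{concentration} shows that $u\in\mathcal A$. Together with the lower bound, it also gives $\avol(w)<\avol(\ML)$ for $w\neq u$. If $f\geq u$, then all small sections of $\ML$ are small for $\ML(f)$, and so $\avol(u)=\avol(\ML)$.
\end{proof}

Dividing by $\#S_k-1$ and using the Poincar\'e--Lelong formula, we obtain Theorem \ref{thmC}.

\subsection{Examples on the projective line}\label{examples}

Let $\XX=\PP^1_\ZZ$ and $L=\mathcal O(1)$.

\begin{ex}
Let $K$ be a compact real interval of positive length, let $g$ be its Green function with pole at $\infty$ and let $r>0$. We identify $\Lambda_k$ with the integer polynomials $P$ of degree at most $k$. There is a continuous metric on $L$ for which $P$ has pointwise norm $|P(z)|\,r^{-k}e^{-kg(z)}$. By the Bernstein--Walsh inequality, $P$ is small if and only if $\sup_K|P(z)|\leq r^k$. By Lemma \ref{bigness}, the bundle $\ML$ is big exactly when $r$ exceeds the integer Chebyshev constant
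\[
\inf\bigl\{\textstyle\sup_K|P(z)|^{1/k}\ \big|\ k\geq1,\ P\in\Lambda_k\setminus\{0\}\bigr\}.
\]
For every such $r$, Theorem \ref{thmC} shows that the zeros of almost all integer polynomials of degree at most $k$ which are bounded by $r^k$ on $K$ approach one and the same distribution. The proportion of polynomials whose zero distribution lies outside a given neighborhood of the limit decays exponentially in $k^2$.
\end{ex}

\begin{ex}
We take the Fubini--Study metric multiplied by $e^t$ with $0<2t<\log2$, and $\mu=\omega$. Let $H(p)=-p\log p-(1-p)\log(1-p)$ and define $\alpha\in(0,1/2)$ by $H(\alpha)=2t$. The monomial $x^jy^{k-j}$ has supremum norm $e^{kt-kH(j/k)/2}$. This value is attained where the function $p=|x|^2/(|x|^2+|y|^2)$ equals $j/k$. Averaging over rotations shows that $V_k^0$ is spanned by the monomials with $\alpha\leq j/k\leq1-\alpha$. So $v(0)=1-2\alpha$, and $D$ contains the annulus $\{\alpha\leq p\leq1-\alpha\}$ by Proposition \ref{envelope}. Comparing masses, we see that $\amu(\ML)$ is the restriction of $\omega$ to this annulus, in accordance with the toric result in \cite{Haj2}.

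We can also compute the next term. The monomials are orthogonal, with squared $L^2$-norms
\[
a_j=\frac{e^{2kt}}{(k+1)\binom kj}.
\]
Hence $C_k$ is diagonal. By Proposition \ref{gap} in rank one, its $j$-th entry is at most $4a_j^{-1/2}$ if $a_j\geq1$, and at least $1-4a_j^{1/2}$ if $a_j\leq1$. Fix $\beta\in(\alpha,1/2)$ and let $k$ be large. The ratios $a_j/a_{j+1}$ are bounded below by a constant greater than $1$ for $j\leq\beta k$, and $a_j$ is exponentially small for $\beta k\leq j\leq k/2$. Using the symmetry $a_j=a_{k-j}$, we get $\tr C_k=\#\{j\mid a_j\leq1\}+O(1)$. For $j/k$ near $\alpha$, Stirling's formula gives $\log a_j=2kt-kH(j/k)-\frac12\log k+O(1)$. We conclude that
\[
\int_X\Theta_k\,d\mu=(1-2\alpha)\,k+\frac{\log k}{\log\bigl((1-\alpha)/\alpha\bigr)}+O(1).
\]
So $\Theta_k$ has no asymptotic expansion in powers of $k$ which is valid in $L^1(\mu)$, although $\ML$ is big and its metric is real analytic with positive curvature.
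\end{ex}

\numberwithin{thm}{section}
\appendix
\section{Gaussian measures on lattices}\label{app}

Let $\Lambda$ be a lattice in a real vector space $E$ of dimension $N$. The estimates below use standard methods from the geometry of numbers, for which we refer to Banaszczyk \cite{Ban} and Bost \cite{Bos}. We include the short proofs.

\begin{lemma}\label{count}
Let $B$ be the closed unit ball of a norm on $E$. Then for $R>0$, we have $\#(\Lambda\cap RB)\leq(1+4R)^N\#(\Lambda\cap B)$.
\end{lemma}

\begin{proof}
By comparing volumes, a maximal subset of $RB$ with mutual distances greater than $1/2$ has at most $(1+4R)^N$ elements. The closed balls of radius $1/2$ around these points cover $RB$. Two lattice points in the same ball differ by an element of $\Lambda\cap B$.
\end{proof}

\begin{art}\label{gauss}
From now on, $E$ is euclidean. The \emph{Gaussian measure} on $\Lambda$ is the probability measure with weights proportional to $e^{-\pi\|y\|^2}$. Let $y$ and $z$ be distributed according to the Gaussian measures on $\Lambda$ and on the dual lattice $\Lambda^\vee\subset E$, respectively. The \emph{covariance operators} $C$ and $C^\vee$ are the symmetric endomorphisms given by
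\[
\langle C\xi,\xi\rangle=2\pi\,\EE\langle y,\xi\rangle^2,\qquad\langle C^\vee\xi,\xi\rangle=2\pi\,\EE\langle z,\xi\rangle^2 .
\]
Poisson summation for the coset $\Lambda-\xi$, divided by the same formula for $\xi=0$, gives
\begin{equation}\label{poisson}
\EE\,e^{2\pi i\langle z,\xi\rangle}=e^{-\pi\|\xi\|^2}\,\EE\cosh\bigl(2\pi\langle y,\xi\rangle\bigr).
\end{equation}
The same holds with $y$ and $z$ interchanged.
\end{art}

\begin{lemma}\label{moments}
We have $C+C^\vee=1$, and so $0\leq C\leq1$. Moreover,
\[
\EE\cosh\bigl(2\pi\langle y,\xi\rangle\bigr)\leq e^{\pi\|\xi\|^2}\qquad\text{and}\qquad2\pi\,\EE\|y\|^4\leq4N^2 .
\]
\end{lemma}

\begin{proof}
The identity follows by comparing the quadratic terms in \eqref{poisson}. The first inequality holds because the left hand side of \eqref{poisson} is at most $1$. For a unit vector $\xi$, it implies $\EE\langle y,\xi\rangle^4\leq24e^\pi/(2\pi)^4<1/2$. In orthonormal coordinates, we have $\|y\|^4\leq N\sum_\nu y_\nu^4$, which gives the last claim.
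\end{proof}

\begin{prop}\label{gap}
Let $R\geq1$ and let $W\subset W'$ be subspaces of $E$. Assume that $W$ is spanned by lattice vectors of norm at most $1/R$, and that $W'$ contains all lattice vectors of norm less than $R$. Then the orthogonal projection $\Pi$ onto $W$ satisfies
\[
\|C-\Pi\|_1\leq\dim W'-\dim W+4N^{3/2}/R .
\]
\end{prop}

\begin{proof}
Let $Q$ be the orthogonal projection onto $W'^\perp$. If $Qy\neq0$, then $\|y\|\geq R$. Since $C^2\leq C$, Lemma \ref{moments} gives
\[
\tr(QC^2Q)\leq\tr(QCQ)=2\pi\,\EE\|Qy\|^2\leq2\pi R^{-2}\,\EE\|y\|^4\leq4N^2/R^2 .
\]
By the Cauchy--Schwarz inequality, $\|CQ\|_1\leq2N^{3/2}/R$.

If $\Pi z\neq0$, then $z$ has a non-zero integer product with a lattice vector of norm at most $1/R$, and so $\|z\|\geq R$. The same argument gives $\|C^\vee\Pi\|_1\leq2N^{3/2}/R$. Now we write
\[
C-\Pi=-C^\vee\Pi+C(1-\Pi-Q)+CQ .
\]
The middle term has operator norm at most $1$ and rank at most $\dim W'-\dim W$.
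\end{proof}

\begin{lemma}\label{charfun}
For all $\xi\in E$, we have
\[
\bigl|\EE\,e^{2\pi i\langle y,\xi\rangle}-e^{-\pi\|\xi\|^2}\bigr|\leq e^{\pi\|\xi\|^2}\bigl(2\pi\langle C^\vee\xi,\xi\rangle\bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $Z=2\pi\langle z,\xi\rangle$. By \eqref{poisson} for the dual lattice, the left hand side equals $e^{-\pi\|\xi\|^2}\EE(\cosh Z-1)$. We have $\cosh Z-1\leq|Z|\cosh Z$ and $\EE Z^2=2\pi\langle C^\vee\xi,\xi\rangle$. Lemma \ref{moments} for $\Lambda^\vee$ gives $\EE\cosh^2Z\leq\EE\cosh2Z\leq e^{4\pi\|\xi\|^2}$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
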